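# A Short Proof of Best-Iterate Convergence for Policy Gradient in Imperfect-Information Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Farina and Ozdaglar proved that QFR, a policy gradient method that samples one on-policy trajectory per round, converges in best iterate to a regularized Nash equilibrium of a two-player zero-sum extensive-form game. We prove their theorem with two short lemmas and one application of the Azuma–Hoeffding inequality. The main observation is that the algorithm's local objectives, suitably weighted, telescope along the sampled trajectory. Our hypotheses are weaker than the original ones and our explicit bound is smaller. The same argument gives last-iterate convergence.

## 1 Introduction

Policy gradient methods learn from rollouts of the current policy and return a policy without averaging. In imperfect-information extensive-form games (EFGs), however, self-play with such methods can cycle. Liu, Farina and Ozdaglar (2025), henceforth LFO, gave a provably convergent method, *Q-Function based Regret Minimization* (QFR). Their main theorem bounds, with high probability, the summed Bregman divergence between a regularized equilibrium and the first $T$ iterates by $\tilde O(\sqrt T)$.

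The algorithm is short, but its analysis is long, mainly for two reasons.

**Expected vs. sampled values.** LFO first analyze exact feedback, using a regret decomposition over the tree and separate stability estimates for each regularizer. They then transfer that analysis to sampled feedback, one information set at a time.

**Local vs. global time.** An information set is updated only when it is visited, and LFO telescope over its visit times. A second probabilistic argument must then control the gaps between visits. This puts a factor $\log T$ into the condition on the learning rates.

**Contributions.** We ask:

> *Can QFR be analyzed directly on the trajectory that it samples?*

It can. Weight each visited information set by the ratio of its owner's reach probabilities under the equilibrium and under the current strategy. The weighted local regrets then telescope to an estimate whose mean is nonnegative by the definition of equilibrium (Lemma 5.1). The usual proximal inequality (Lemma 5.2) turns this into a one-round bound for a single potential. The proof needs no full-information analysis, visit times, union bounds, closed-form updates or multiplicative stability. The ratios appear only in the analysis, and the algorithm is unchanged.

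## 2 Related Work

We discuss earlier work under three headings. Table 1 compares the two analyses of QFR.

**Convergence guarantees.** The closest work is LFO, and we know of no other proof of their theorem. The algorithm and the bidilated regularizer are theirs. So is an idea that we keep: when ancestors learn slowly, regularization absorbs the change in the reach weights. QFR builds on the regularized methods of Liu et al. (2023) and Sokota et al. (2023). Last-iterate guarantees are known for other algorithms, including alternating regularized policy gradient (Kalogiannis and Farina, 2025) and log-barrier mirror descent (Fiegel et al., 2026).

**Regret decomposition.** In expectation, Lemma 5.1 is the counterfactual regret decomposition (Zinkevich et al., 2007; Farina et al., 2019; Liu et al., 2023), a relative of the performance difference lemma (Kakade and Langford, 2002). Its right-hand side is the per-decision importance sampling estimator of Precup et al. (2000). Bounding regret on sampled losses before applying concentration is also an established technique (Farina et al., 2020).

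**Potential functions.** Perolat et al. (2021) use divergences weighted by equilibrium reach as a Lyapunov function in continuous time. Fiegel et al. (2023) divide local divergences by a learning rate and by the reach of a fixed sampling policy. Our potential has that form, with the current policy as the sampling policy.

| Analysis | Learning rates separated from | Required ratio | Concentration arguments | Iterate guarantee |
|---|---|---|---|---|
| LFO | both players' ancestors | depends on $T,\delta$ | two per information set | best |
| This paper | own ancestors | independent of $T,\delta$ | one in total | best and last |

*Table 1: Analyses of QFR with trajectory feedback.*

## 3 Preliminaries

**Extensive-form games.** Consider a finite two-player zero-sum game with perfect recall and terminal utilities $U_1=-U_2\in[-1,1]$. Let $H$ be the largest number of actions on a path. The information sets (infosets) form the set $\mathcal S=\mathcal S_1\cup\mathcal S_2$, and $\mathcal A_s$ is the action set at $s$. To exclude degenerate games, each player has an infoset and some infoset has at least two actions. In particular, $|\mathcal S|,H\ge2$.

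Write $s'\prec s$ if $s'$ has the same owner as $s$ and occurs earlier on a path to $s$. By perfect recall, these infosets and the actions taken at them are the same for every node of $s$, and a path meets $s$ at most once. Let $\mu_c(h)>0$ be the product of the chance probabilities on the path to the node $h$. Put $\mu_c(s)=\sum_{h\in s}\mu_c(h)$ and $\mu_{\min}=\min_s\mu_c(s)$.

**Strategies.** A profile $\pi=(\pi_1,\pi_2)$ assigns a distribution $\pi_s$ to each infoset. Let $r_s^\pi$ be the product of the owner's action probabilities on the way to $s$. The sequence form of $\pi$ is $\mu^\pi(s,a)=r_s^\pi\pi_s(a)$.

Fix $\gamma_s\in(0,1]$ and full-support distributions $\nu_s$. A profile is *feasible* if every $\pi_s$ lies in
$$\Delta_s=\{u\in\Delta(\mathcal A_s): u(a)\ge\gamma_s\nu_{s,a}\text{ for all }a\}.$$
Let $\epsilon=\min_{s,a}\gamma_s\nu_{s,a}$, and let $\gamma>0$ be a lower bound on all entries of all feasible sequence forms. Both are at most $1/2$. The probability of visiting $s$ under a feasible $\pi$ factors as
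$$\Pr\nolimits_\pi(s)=r_s^\pi c_s^\pi,\qquad c_s^\pi\ge\gamma\mu_c(s),\tag{1}$$
where $c_s^\pi$ is the reach contributed by chance and the opponent, summed over $h\in s$.

**Regularizers.** As in LFO, fix weights $\alpha_s>0$ and one of two families.

- *Euclidean:* $\psi_s(u)=\frac{\alpha_s}2\|u\|_2^2$. Here we use $\|\cdot\|=\|\cdot\|_2$ and $\psi^{\max}=\frac12\max_s\alpha_s$.
- *Entropy:* $\psi_s(u)=\alpha_s\big(\log|\mathcal A_s|+\sum_au(a)\log u(a)\big)$. Here we use $\|\cdot\|=\|\cdot\|_1$ and $\psi^{\max}=\max_s\alpha_s\cdot\max_s\log|\mathcal A_s|$.

In both cases $0\le\psi_s\le\psi^{\max}$. Let $D_s(u,v)=\psi_s(u)-\psi_s(v)-\langle\nabla\psi_s(v),u-v\rangle$, let $\Omega_s=\max_{u,v\in\Delta_s}D_s(u,v)$, and put $K=\psi^{\max}/\epsilon$. On $\Delta_s$,
$$\tfrac{\alpha_s}2\|u-v\|^2\le D_s(u,v)\le K,\qquad \psi_s\text{ is }K\text{-Lipschitz},\qquad D_s(w,\cdot)\text{ is }2K\text{-Lipschitz}.\tag{2}$$
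To check this, note that $K\ge\alpha_s/(2\epsilon)\ge\alpha_s\max\{1,\log(1/\epsilon)\}$. In the Euclidean case, $D_s\le\alpha_s$ and the two gradients at $u$ are $\alpha_su$ and $\alpha_s(u-w)$. For entropy, the lower bound is Pinsker's inequality, $D_s\le\alpha_s\log(1/\epsilon)$, and the gradients along the simplex are $\alpha_s\log u$ and $-\alpha_sw/u$.

The dilated regularizer (Hoda et al., 2010) is $\psi^\Pi(\mu^\pi)=\sum_sr_s^\pi\psi_s(\pi_s)$. Its Bregman divergence is
$$D_{\psi^\Pi}(\mu^{\pi'},\mu^\pi)=\sum_sr_s^{\pi'}D_s(\pi'_s,\pi_s).\tag{3}$$
This known identity holds term by term, because the tangent plane of $(v,r)\mapsto r\psi_s(v/r)$ at a point with $v/r=u$ is $(v',r')\mapsto r'\psi_s(u)+\langle\nabla\psi_s(u),v'-r'u\rangle$.

**The regularized game.** Fix $\tau>0$. Give player $i$ the following reward at node $h$:
$$g_i^\pi(h)=\begin{cases}U_i(h)&h\text{ terminal},\\-\tau\psi_s(\pi_s)&h\in s\in\mathcal S_i,\\+\tau\psi_s(\pi_s)&h\in s\in\mathcal S_{3-i},\\0&h\text{ a chance node.}\end{cases}$$
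Then $g_1^\pi=-g_2^\pi$. Define $J(\pi)=\sum_h\Pr_\pi(h)g_1^\pi(h)$. By (1), $\psi_s$ enters $J$ with weight $\mp\tau r_s^\pi c_s^\pi$, so $J$ is exactly LFO's objective with the bidilated regularizer.

In sequence form, $r_s^\pi\psi_s(\pi_s)$ is convex in the owner's strategy, being the perspective of a convex function. The factor $c_s^\pi\ge0$ is affine in the opponent's strategy. Thus $J$ is continuous and concave–convex on a product of polytopes, and the minimax theorem gives a feasible saddle point $\pi^*$. Its sequence form $\mu^*$ is LFO's $\mu^{(\tau,\gamma),*}$. We write $r_s^*=r_s^{\pi^*}$ and use only that
$$J(\pi_1^*,\pi_2)\ge J(\pi_1,\pi_2^*)\quad\text{for all feasible }\pi.\tag{4}$$

Finally, put $Q=(1+\tau H\psi^{\max})/\epsilon$. The absolute rewards along any path sum to at most $\epsilon Q$, and $2\tau K\le\tau HK\le Q$.

## 4 The Algorithm and Its Guarantee

**Algorithm 1 (QFR, due to LFO).** Start from a feasible $\pi^1=\bar\pi^1$. In each round $t=1,2,\dots$:

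1. Sample a trajectory $z_t=(h_0,a_0,\dots,h_n)$ from $\pi^t$. Write $s\in z_t$ if it visits $s$.
2. For each $s\in z_t$, say with $h_k\in s\in\mathcal S_i$, form the local objective
$$V_s(u)=\frac{u(a_k)}{\pi_s^t(a_k)}\sum_{j>k}g_i^{\pi^t}(h_j)-\tau\psi_s(u).$$
3. With $P_s(v)=\arg\max_{u\in\Delta_s}\{V_s(u)-D_s(u,v)/\eta_s\}$, set
$$\bar\pi_s^{t+1}=P_s(\bar\pi_s^t),\qquad\pi_s^{t+1}=P_s(\bar\pi_s^{t+1}).$$
4. Leave both strategies unchanged at all other infosets.

LFO start from the uniform profile, which their analysis treats as feasible. Appendix B covers the case where it is not. Write
$$D_s^t=D_s(\pi_s^*,\bar\pi_s^t),\qquad \mathbf D^t=D_{\psi^\Pi}(\mu^*,\mu^{\bar\pi^t})=\sum_sr_s^*D_s^t.$$

**Theorem 4.1.** *Suppose that the learning rates $\eta_s>0$ satisfy*
$$\sum_{s'\prec s}\frac{\eta_{s'}}{\alpha_{s'}}\le\frac{\tau\gamma^3\mu_c(s)}{9Q}\,\eta_s\qquad\text{for all }s\in\mathcal S.\tag{LR}$$
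*Then for every $T\ge1$ and $\delta\in(0,1)$, with probability at least $1-\delta$,*
$$\sum_{t=1}^T\mathbf D^t\le\frac2{\tau\gamma^2\mu_{\min}}\left[\sum_sr_s^*\left(\frac{\Omega_s}{\eta_s}+\frac{6Q^2\eta_sT}{\alpha_s}\right)+2Q\sqrt{2T\log\frac1\delta}\right].\tag{5}$$

The bound is $O\big(\eta_{\max}T+1/\eta_{\min}+\sqrt{T\log(1/\delta)}\big)$, where $\eta_{\max}$ and $\eta_{\min}$ are the largest and smallest learning rates. Condition (LR) can always be met by choosing the rates from the root downward, and it is preserved when all rates are multiplied by a common factor. Taking $\eta_s=\Theta(1/\sqrt T)$ gives an iterate with $\mathbf D^t=O(\sqrt{\log(e/\delta)/T})$.

Theorem 4.1 contains the formal version of LFO's main theorem. Appendix A checks that their hypotheses imply (LR) and that (5) is at most their explicit bound.

## 5 Analysis

Section 5.1 treats one trajectory and Section 5.2 treats one update. Section 5.3 combines them to prove Theorem 4.1, and Section 5.4 draws a consequence for the last iterate.

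Let $\mathbb E_t$ denote expectation given $z_1,\dots,z_{t-1}$, and define the weights
$$\rho_s^t=r_s^*/r_s^{\pi^t}\in[r_s^*,\,r_s^*/\gamma].$$

### 5.1 Telescoping along a Trajectory

**Lemma 5.1.** *The quantity $Y_t=\sum_{s\in z_t}\rho_s^t\big(V_s(\pi_s^*)-V_s(\pi_s^t)\big)$ satisfies $\mathbb E_tY_t\ge0$ and $|Y_t|\le Q/\gamma$.*

*Proof.* Write $\pi=\pi^t$ and fix a player $i$. Let $\pi'$ be $\pi$ with $\pi_i$ replaced by $\pi_i^*$. Put
$$\lambda_k=\Pr\nolimits_{\pi'}(h_k)/\Pr\nolimits_\pi(h_k)\le1/\gamma,\qquad \lambda_{n+1}=\lambda_n.$$
If $h_k\in s\in\mathcal S_i$, then $\lambda_k=\rho_s^t$ and $\lambda_{k+1}=\lambda_k\pi_s^*(a_k)/\pi_s(a_k)$. The term of $s$ in $Y_t$ therefore equals
$$(\lambda_{k+1}-\lambda_k)\sum_{j>k}g_i^\pi(h_j)+\lambda_k\big(g_i^{\pi'}(h_k)-g_i^\pi(h_k)\big).$$
At every other node this expression is zero, so we may sum it over all $k$. Since $\sum_{k<j}(\lambda_{k+1}-\lambda_k)=\lambda_j-1$, player $i$'s part of $Y_t$ is
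$$\sum_{j=0}^n\lambda_j\,g_i^{\pi'}(h_j)-\sum_{j=0}^ng_i^\pi(h_j).$$

The second sum cancels between the two players. The first has absolute value at most $\epsilon Q/\gamma\le Q/(2\gamma)$, and its mean is $\sum_h\Pr_{\pi'}(h)g_i^{\pi'}(h)$. Hence $|Y_t|\le Q/\gamma$, and $\mathbb E_tY_t=J(\pi_1^*,\pi_2)-J(\pi_1,\pi_2^*)\ge0$ by (4). ∎

### 5.2 One Local Update

**Lemma 5.2.** *Let $d_s=3Q\eta_s/(2\alpha_s)$. Then $\|\pi_s^{t+1}-\pi_s^t\|\le3d_s$ for all $s$ and $t$. Moreover, for $s\in z_t$,*
$$\frac{D_s^{t+1}-D_s^t}{\eta_s}\le V_s(\pi_s^t)-V_s(\pi_s^*)-\tau D_s^t+4Qd_s.\tag{6}$$

*Proof.* The objective defining $v^+=P_s(v)$ is an affine function minus $(1/\eta_s+\tau)\psi_s$. First-order optimality therefore gives the three-point inequality (cf. Chen and Teboulle, 1993): for all $w\in\Delta_s$,
$$\Big(\frac1{\eta_s}+\tau\Big)D_s(w,v^+)+\frac{D_s(v^+,v)-D_s(w,v)}{\eta_s}\le V_s(v^+)-V_s(w).\tag{7}$$

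The linear part of $V_s$ has a single coefficient, of size at most $Q$. By (2) and $\tau K\le Q/2$, the function $V_s$ is $\frac32Q$-Lipschitz. Taking $w=v$ in (7) yields $\frac{\alpha_s}{\eta_s}\|v^+-v\|^2\le\frac32Q\|v^+-v\|$, so $P_s$ moves any feasible point by at most $d_s$.

It follows that $\|\bar\pi_s^{t+1}-\bar\pi_s^t\|\le d_s$. Also $\|\pi_s^t-\bar\pi_s^t\|\le d_s$, since this holds initially and after each visit, and nothing changes between visits. Hence $\|\bar\pi_s^{t+1}-\pi_s^t\|\le2d_s$ and $\|\pi_s^{t+1}-\pi_s^t\|\le3d_s$.

Now take $v=\bar\pi_s^t$ and $w=\pi_s^*$ in (7):
$$\frac{D_s^{t+1}-D_s^t}{\eta_s}\le V_s(\bar\pi_s^{t+1})-V_s(\pi_s^*)-\tau D_s^{t+1}.$$
On the right, replacing $V_s(\bar\pi_s^{t+1})$ by $V_s(\pi_s^t)$ costs at most $3Qd_s$. By (2), replacing $D_s^{t+1}$ by $D_s^t$ costs at most $2\tau Kd_s\le Qd_s$. ∎

### 5.3 Convergence with Stochastic Feedback

We use the Azuma–Hoeffding inequality in the following form (Cesa-Bianchi and Lugosi, 2006, Lemma A.7). Suppose each martingale difference $\xi_t$ lies, given the past, in an interval of deterministic length $b_t$. Then $\sum_t\xi_t\le\big(\frac12\log\frac1\delta\sum_tb_t^2\big)^{1/2}$ with probability at least $1-\delta$.

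*Proof of Theorem 4.1.* With $\rho_s^0=\rho_s^1$, define
$$\Phi_t=\sum_s\frac{\rho_s^{t-1}}{\eta_s}D_s^t,\qquad R_t=\tau\gamma\sum_s\mu_c(s)r_s^*D_s^t,\qquad X_t=Y_t+\tau\sum_{s\in z_t}\rho_s^tD_s^t.$$
Lemma 5.1 and (1) give $\mathbb E_tX_t\ge R_t$. Lemma 5.1 and (2) give $|X_t|\le(Q+\tau HK)/\gamma\le2Q/\gamma$.

A product of numbers in $[0,1]$ changes by at most the sum of the changes in its factors. Since $r_s^\pi\ge\gamma$, Lemma 5.2 and (LR) imply
$$\rho_s^t-\rho_s^{t-1}\le\frac{r_s^*}{\gamma^2}\sum_{s'\prec s}3d_{s'}\le\frac12\tau\gamma\mu_c(s)r_s^*\,\eta_s.\tag{8}$$

Put $B=\frac{6Q^2}\gamma\sum_sr_s^*\eta_s/\alpha_s$ and $\xi_t=\mathbb E_tX_t-X_t$. Apply (6) to the first sum below and (8) to the second:
$$\begin{aligned}\Phi_{t+1}-\Phi_t&=\sum_{s\in z_t}\rho_s^t\,\frac{D_s^{t+1}-D_s^t}{\eta_s}+\sum_s\frac{\rho_s^t-\rho_s^{t-1}}{\eta_s}D_s^t\\&\le-X_t+B+\tfrac12R_t\\&\le-\tfrac12R_t+B+\xi_t.\end{aligned}\tag{9}$$

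Sum over $t\le T$, use $\Phi_{T+1}\ge0$, and apply Azuma–Hoeffding with $b_t=4Q/\gamma$. With probability at least $1-\delta$,
$$\frac12\sum_{t=1}^TR_t\le\Phi_1+BT+\frac{2Q}\gamma\sqrt{2T\log\frac1\delta}.$$
Since $R_t\ge\tau\gamma\mu_{\min}\mathbf D^t$ and $\Phi_1\le\gamma^{-1}\sum_sr_s^*\Omega_s/\eta_s$, this proves (5). ∎

### 5.4 Convergence of the Last Iterate

**Corollary 5.3.** *Fix learning rates satisfying (LR). Given $T\ge2$, rescale them by a common factor so that $\kappa:=\frac12\tau\gamma^2\mu_{\min}\eta_{\min}$ equals $\frac{\log T}{T-1}$. Then $\mathbb E\,\mathbf D^T=O(\log T/T)$, and with probability at least $1-\delta$,*
$$\mathbf D^T=O\left(\frac{\log T}T+\sqrt{\frac{\log T\,\log(1/\delta)}T}\right).$$
*The hidden constants do not depend on $T$ or $\delta$.*

*Proof.* We have $\frac12R_t\ge\kappa\Phi_t$, $\kappa\le1$ and $(1-\kappa)^{T-1}\le1/T$. Iterating (9) gives
$$\Phi_T\le\frac{\Phi_1}T+\frac B\kappa+\sum_{t<T}(1-\kappa)^{T-1-t}\xi_t.$$
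The sum has mean zero. Its squared coefficients add up to at most $1/\kappa$, so it is at most $\frac{2Q}\gamma\sqrt{2\log(1/\delta)/\kappa}$ with probability at least $1-\delta$. To conclude, use $\mathbf D^T\le\eta_{\max}\Phi_T$, together with $\eta_{\max}\Phi_1=O(1)$, $B=O(\kappa)$ and $\eta_{\max}=O(\kappa)$. ∎

## 6 Conclusions and Future Work

The convergence of QFR follows from a telescoping identity on the sampled trajectory and a one-round bound on a weighted divergence. The separation of learning rates enters only in (8). LFO observe good empirical performance with equal learning rates, and our argument does not explain this. A proof for that case would need another way to control the change in the weights.

## References

- N. Cesa-Bianchi and G. Lugosi. *Prediction, Learning, and Games.* Cambridge University Press, 2006.
- G. Chen and M. Teboulle. Convergence analysis of a proximal-like minimization algorithm using Bregman functions. *SIAM Journal on Optimization*, 1993.
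- G. Farina, C. Kroer and T. Sandholm. Online convex optimization for sequential decision processes and extensive-form games. *AAAI*, 2019.
- G. Farina, C. Kroer and T. Sandholm. Stochastic regret minimization in extensive-form games. *ICML*, 2020.
- C. Fiegel, P. Ménard, T. Kozuno, R. Munos, V. Perchet and M. Valko. Local and adaptive mirror descents in extensive-form games. arXiv:2309.00656, 2023.
- C. Fiegel, P. Ménard, T. Kozuno, M. Valko and V. Perchet. Optimal last-iterate convergence in matrix games with bandit feedback using the log-barrier. arXiv:2604.15242, 2026.
- S. Hoda, A. Gilpin, J. Peña and T. Sandholm. Smoothing techniques for computing Nash equilibria of sequential games. *Mathematics of Operations Research*, 2010.
- S. Kakade and J. Langford. Approximately optimal approximate reinforcement learning. *ICML*, 2002.
- F. Kalogiannis and G. Farina. Policy gradient methods converge globally in imperfect-information extensive-form games. *NeurIPS*, 2025.
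- M. Liu, G. Farina and A. Ozdaglar. A policy-gradient approach to solving imperfect-information games with best-iterate convergence. *ICLR*, 2025. arXiv:2408.00751.
- M. Liu, A. Ozdaglar, T. Yu and K. Zhang. The power of regularization in solving extensive-form games. *ICLR*, 2023.
- J. Perolat et al. From Poincaré recurrence to convergence in imperfect information games: Finding equilibrium via regularization. *ICML*, 2021.
- D. Precup, R. Sutton and S. Singh. Eligibility traces for off-policy policy evaluation. *ICML*, 2000.
- S. Sokota et al. A unified approach to reinforcement learning, quantal response equilibria, and two-player zero-sum games. *ICLR*, 2023.
- M. Zinkevich, M. Johanson, M. Bowling and C. Piccione. Regret minimization in games with incomplete information. *NIPS*, 2007.

## Appendix A. Comparison with the Formal Statement of LFO

This appendix uses only the definitions of LFO's constants.

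**Constants.** Their bound $\|\mathbf q\|_\infty$ on the sampled feedback is our $Q$. For the Euclidean regularizer we take $\psi^{\max}=\frac12\max_s\alpha_s$, as in the proof of their theorem. Their auxiliary lemma prints a smaller value, which does not bound $\psi_s$. Their other two constants satisfy:

- *Euclidean:* $C_s^{\rm diff}\ge|\mathcal A_s|Q/\alpha_s$ and $C_s^-=6\gamma^{-2}\max_{s'}C_{s'}^{\rm diff}$.
- *Entropy:* $C_s^{\rm diff}\ge4Q/\alpha_s$ and $C_s^-=6\gamma^{-1}\max_{s'}C_{s'}^{\rm diff}$.

Let $\alpha_{\min}=\min_s\alpha_s$. Since $\gamma\le1/2$, both cases give $C_s^{\rm diff}\ge Q/\alpha_s$ and $C_s^-\ge12Q/(\gamma\alpha_{\min})$.

Their theorem bounds $\sum_{t=2}^T\mathbf D^t$ with probability $1-2\delta$, so we may assume $T\ge2$ and $\delta<1/2$. Then $\ell:=\log(T|\mathcal S|/\delta)>2$.

**Hypotheses.** Let $\eta_s^{\rm anc}$ be the largest learning rate at an infoset of either player that precedes a node of $s$. LFO assume
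$$\frac{\eta_s^{\rm anc}}{\eta_s}\le\frac{\tau\gamma^2\mu_c(s)}{2C_s^-\ell}$$
and three further conditions, (A)–(C). Condition (A) includes $\sum_{s'\prec s}\eta_{s'}\le\eta_s$ for every $s$. Applying it at the last own ancestor of $s$, if there is one, gives $\sum_{s'\prec s}\eta_{s'}\le2\eta_s^{\rm anc}$. Therefore
$$\sum_{s'\prec s}\frac{\eta_{s'}}{\alpha_{s'}}\le\frac{2\eta_s^{\rm anc}}{\alpha_{\min}}\le\frac{\tau\gamma^3\mu_c(s)}{12Q\ell}\,\eta_s,$$
which implies (LR). Conditions (B) and (C) are not needed.

**Conclusion.** Let $C_{\rm visit}=\ell/(\gamma^2\mu_{\min})$. After dropping nonnegative terms and factors that are at least one, their bound is at least
$$\frac{C_{\rm visit}}\tau\left[\sum_sr_s^*\left(\frac{2\Omega_s}{\eta_s}+\frac{4C_s^{\rm diff}Q\eta_sT}\gamma\right)+4Q\sqrt{2T\log\frac1\delta}\right].$$
The right-hand side of (5) equals
$$\frac{C_{\rm visit}}{\tau\ell}\left[\sum_sr_s^*\left(\frac{2\Omega_s}{\eta_s}+\frac{12Q^2\eta_sT}{\alpha_s}\right)+4Q\sqrt{2T\log\frac1\delta}\right].$$
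This is no larger, term by term, because $\ell>2$, $12/\ell<4/\gamma$ and $Q/\alpha_s\le C_s^{\rm diff}$.

## Appendix B. An Infeasible Uniform Start

The proof of Theorem 4.1 requires only that both initial profiles be feasible and that $\|\pi_s-\bar\pi_s\|\le d_s$ for all $s$.

From a uniform start, every action always has probability at least $\epsilon$, since $1/|\mathcal A_s|\ge\epsilon$. So $V_s$ remains $\frac32Q$-Lipschitz, and both requirements hold at $s$ after its first visit. Each round visits a given infoset with conditional probability at least $p=\epsilon^H\min_h\mu_c(h)$. With probability at least $1-\delta$, all infosets are therefore visited within $N=\lceil p^{-1}\log(|\mathcal S|/\delta)\rceil$ rounds.

Apply Theorem 4.1 conditionally from the round after all infosets have been visited. The earlier rounds add at most
$$|\mathcal S|K\min\{N,T\}=O\big(\sqrt{T\log(|\mathcal S|/\delta)}\big).$$
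A bound of the same order as (5) thus holds with probability at least $1-2\delta$.
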